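# Conferencing in Wyner's Hexagonal Network: The Exact Multiplexing Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much backhaul a two-dimensional cellular network needs to remove its interference. The model is Wyner's hexagonal network in which every cell hears $r$ tiers of surrounding cells. Adjacent transmitters, and adjacent receivers, can conference over links of prelogs $\mu_{\rm Tx}$ and $\mu_{\rm Rx}$. We prove that the per-user multiplexing gain (MG) equals
$$\min\Big\{1,\ \frac12+\frac{\mu_{\rm Tx}+\mu_{\rm Rx}}{r}\Big\}$$
for every $r$, for arbitrary nonzero relative cross gains, and for all but countably many values of the common inter-cell gain.

Thus a total prelog of $r/2$ is necessary and sufficient for the MG of full cooperation. Below this threshold the optimum is attained with a number of conferencing rounds that depends neither on the size of the network nor on the power.

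## I. Introduction

Joint processing of all the signals in a cellular network removes the interference limitation [1]. When cooperation takes place over finite-rate links between neighbouring cells, the basic question is how much of this gain a given link rate can buy.

For small or fully connected networks much is known. Conferencing was introduced by Willems [2]. Wang and Tse [3] approximated the capacity of the two-user interference channel with conferencing at either end. Ntranos, Maddah-Ali and Caire [4] found the tradeoff between MG and backhaul load for three users, using a technique that they call cooperation alignment. Kananian, Maddah-Ali and Khalaj [5] treated more users, with every pair joined by both an interference link and a backhaul link.

Much is also known for large networks on a line. The works [6], [7] limit which messages or signals a terminal can access. Wigger, Timo and Shamai [8] limit the rates of the links and the number of rounds. For Wyner's linear soft-handoff model with unlimited rounds they obtain the per-user MG $\min\{1,\frac12+\mu_{\rm Tx}+\mu_{\rm Rx}\}$.

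In the plane the picture is incomplete. Decoded messages are passed between cells in [9] to obtain alignment without symbol extensions. The schemes of [10], [11] for sectorised and hexagonal networks switch off the borders of clusters and process each cluster at a master cell. Their MG approaches that of full cooperation only when the clusters, and with them the required prelog, grow without bound. To our knowledge, the exact tradeoff was open even for Wyner's original hexagonal model.

We determine it for any number $r$ of interfering tiers. We obtain:

- an upper bound for all codes and any number of rounds (Theorem 1);
- a scheme with finitely many rounds that meets this bound whenever the bound is below one (Theorem 2);
- the exact per-user MG for all prelogs (Theorem 3), also when the three lattice directions have links of different rates (Corollary 2).

Our starting point is the principle of [8], which builds on [9]. When interference flows in one direction, receivers cancel it by passing on decoded messages, and transmitters precancel it by passing on transmit signals. The two kinds of chain can be joined end to end, and one silent position terminates the joint chain. Two obstacles arise in the plane.

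- Adjacent cells interfere with each other, so no ordering of the cells gives a chain. We run the chain along signal layers instead. Each layer disturbs only the next, and we silence a layer instead of a cell.
- Passing a symbol to every cell that it disturbs costs $3r(r+1)$ link uses, whereas our converse suggests that only $3r$ are needed. The main new ingredient is a protocol that gives every cell its exact interference with $3r$ link uses per cell (Lemma 1).

The layers come from asymptotic and real interference alignment [12], [13]. Recovering integer combinations of layers and solving for them successively appears in [14] and [4], and algebraic conditions like ours appear in [15]. Modulo precancellation is due to Tomlinson [16]. The closest precedent for Lemma 1 is [4], where three conferencing symbols serve the six cross links among three users. Our recursion for the coefficients resembles incomplete LU factorisation [17]. The converse adapts the even/odd argument of [8] to stripes of cells.

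### A. Notation

Logarithms are to base 2. For a set $\mathcal S$ of cells, $X_{\mathcal S}$ denotes $(X_v)_{v\in\mathcal S}$. A superscript $n$ denotes a block of $n$ channel uses.

### B. Organisation of Paper

Section II gives the model and Section III the results. Sections IV, V and VI prove Theorem 2, Theorem 1 and Corollary 2. The Appendix constructs the signal constellation.

## II. Problem Setup

### A. Channel Model and Power Constraint

Let $d_1,d_2,d_3$ be the unit vectors at angles $0^\circ,60^\circ,120^\circ$, so that $d_2=d_1+d_3$. A cell is a point $v=ad_1+bd_3$ with integer coordinates, and we write $v=(a,b)$. Its six neighbours are $v\pm d_i$. Its hop distance from the origin is
$$|v|=\max\{|a|,|b|,|a-b|\}.$$
The network is $\mathcal K=\{v:|v|\le N\}$, with $K=3N^2+3N+1$ cells.

Each cell has one transmitter (Tx) and one receiver (Rx). Rx $v$ observes
$$Y_{v,t}=X_{v,t}+\alpha\sum_{w\in\mathcal K}\beta_{v,w}X_{w,t}+Z_{v,t},\tag{1}$$
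where all quantities are real and the $Z_{v,t}$ are independent standard Gaussians. The gains are fixed on the whole lattice and known everywhere, and $\beta_{v,w}=0$ unless $1\le|v-w|\le r$. We assume:

- **(A1)** $\beta_{v,w}\ne0$ whenever $v-w\in\{\pm rd_1,\pm rd_2,\pm rd_3\}$.
- **(A2)** $\alpha$ is transcendental over the field generated by the $\beta_{v,w}$.

For given $\beta$, assumption (A2) excludes countably many $\alpha$. Wyner's model [1] has $r=1$ and $\beta_{v,w}=1$ for adjacent cells. Cross gains drawn independently from a continuous distribution satisfy both assumptions almost surely, with $\alpha$ taken to be one of them.

Tx $v$ has a message $M_v$ of rate $R_v$ for Rx $v$. The messages are independent and uniform. Every input block satisfies $\frac1n\sum_tX_{v,t}^2\le P$.

### B. Conferencing and Communication Phases

We use the four phases of [8].

1. *Tx-conferencing.* In each of $\kappa_{\rm Tx}$ rounds, every transmitter sends each neighbour a function of its message and of what it received in earlier rounds. Each directed link carries at most $n\mu_{\rm Tx}\frac12\log(1+P)$ bits in total.
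2. *Communication.* Tx $v$ sends a block $X_v^n$ determined by $M_v$ and the conferencing messages it received.
3. *Rx-conferencing.* The receivers confer in the same way, starting from their outputs $Y_v^n$, with $\kappa_{\rm Rx}$ rounds and prelog $\mu_{\rm Rx}$.
4. *Decoding.* Rx $v$ estimates $M_v$ from $Y_v^n$ and the conferencing messages it received.

### C. Sum Capacity and Per-User Multiplexing Gain

Let $\boldsymbol\kappa=(\kappa_{\rm Tx},\kappa_{\rm Rx})$ and $\boldsymbol\mu=(\mu_{\rm Tx},\mu_{\rm Rx})$. The sum capacity $\mathsf C_\Sigma$ is the supremum of $\sum_vR_v$ over the rates achievable with arbitrarily small error probability.

**Definition 1.** The per-user MG is
$$\mathsf S(\boldsymbol\kappa,\boldsymbol\mu)=\limsup_{N\to\infty}\ \limsup_{P\to\infty}\ \frac{\mathsf C_\Sigma}{K\cdot\frac12\log P}.$$
We write $\mathsf S_\infty(\boldsymbol\mu)$ when the numbers of rounds are unrestricted.

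## III. Main Results

### A. Converse

**Theorem 1.** For all $\boldsymbol\kappa$ and $\boldsymbol\mu$,
$$\mathsf S(\boldsymbol\kappa,\boldsymbol\mu)\le\mathsf S_\infty(\boldsymbol\mu)\le\min\Big\{1,\ \frac12+\frac{\mu_{\rm Tx}+\mu_{\rm Rx}}r\Big\}.$$

*Proof:* See Section V. Only (A1) and $\alpha\neq0$ are used. ∎

### B. Achievability: Finitely Many Rounds

**Theorem 2.** Let $k_{\rm Tx},k_{\rm Rx}$ be positive integers, and let $\kappa_{\rm Tx}\ge3rk_{\rm Tx}$ and $\kappa_{\rm Rx}\ge3rk_{\rm Rx}$. If
$$\mu_{\rm Tx}+\mu_{\rm Rx}+2\max\Big\{\frac{\mu_{\rm Tx}}{k_{\rm Tx}},\frac{\mu_{\rm Rx}}{k_{\rm Rx}}\Big\}\le\frac r2,\tag{2}$$
then
$$\mathsf S(\boldsymbol\kappa,\boldsymbol\mu)\ge\frac12+\frac{\mu_{\rm Tx}+\mu_{\rm Rx}}r.$$

*Proof:* See Section IV. ∎

### C. Unlimited Number of Rounds

**Theorem 3.** For all $r\ge1$ and all $\boldsymbol\mu$,
$$\mathsf S_\infty(\boldsymbol\mu)=\min\Big\{1,\ \frac12+\frac{\mu_{\rm Tx}+\mu_{\rm Rx}}r\Big\}.$$

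*Proof:* Theorem 1 gives the upper bound. If $\mu_{\rm Tx}+\mu_{\rm Rx}<r/2$, then (2) holds for large $k_{\rm Tx},k_{\rm Rx}$, and Theorem 2 gives the lower bound. The other cases follow because $\mathsf S_\infty$ is nondecreasing in $\boldsymbol\mu$. ∎

### D. Discussion and Corollaries

**Corollary 1 (Wyner's model).** Let $r=1$, let all cross gains equal a transcendental number $\alpha$, and let one side conference with prelog $\mu$. The per-user MG is $\min\{1,\frac12+\mu\}$. It is attained with $3k$ rounds whenever $\mu\le\frac{k}{2(k+2)}$.

This is a special case of Theorems 1–3. For example, three rounds are enough up to $\mu=1/6$, where the MG is $2/3$.

**Corollary 2 (Unequal links).** Let the links parallel to $d_i$ have prelogs $\omega_i\mu_{\rm Tx}$ and $\omega_i\mu_{\rm Rx}$, where $\omega_i\ge0$. Let $\omega$ be the average of the two smallest $\omega_i$. Then
$$\mathsf S_\infty=\min\Big\{1,\ \frac12+\frac{\omega(\mu_{\rm Tx}+\mu_{\rm Rx})}r\Big\}.$$

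*Proof:* See Section VI. ∎

Summed over the links leaving a cell, the prelog needed for MG one is therefore $3r$ when all six neighbours are wired equally. It is $4r$ when only two lattice directions are wired.

**Remark 1.** Assumption (A2) cannot simply be dropped. Take Wyner's model with rational $\alpha\ne0$ and no conferencing. Partition the lattice into triangles, and reveal to each triangle all outside messages. A three-user channel with nonzero rational gains has sum MG strictly below $3/2$ [18]. Hence the per-user MG is strictly below $1/2$.

## IV. Proof of Theorem 2

### A. Overview

Fix $N>3r$. Only the cells of $\mathcal A=\{v:|v|\le N-3r\}$ send data. The others are silent on the channel but take part in conferencing. Note that $|\mathcal A|/K\to1$ as $N\to\infty$.

We first show how the cells compute their interference. We then turn the channel into a chain of layers, cancel the interference along this chain, and time-share between chain lengths.

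Let $\Gamma$ be the finite set consisting of the nonzero $\beta_{v,w}$ with $v,w\in\mathcal K$ and their reciprocals.

### B. Computing the Interference

**Lemma 1.** Let each cell $v\in\mathcal K$ hold a real number $x_v$, with $x_v=0$ outside $\mathcal A$. There is a protocol of $3r$ rounds after which every $v\in\mathcal A$ knows
$$s_v=\sum_w\beta_{v,w}x_w.$$
Each link pointing in direction $-d_1$, $d_2$ or $-d_3$ carries at most $r$ numbers, and the other links carry none. Every number sent is a linear form in the $x_w$ whose coefficients are integer polynomials in the elements of $\Gamma$.

**Example 1.** Consider Wyner's model.

1. Cell $v$ sends $x_v$ to $v-d_1$.
2. It sends $x'_v=x_v+x_{v+d_1}$ to $v+d_2$.
3. It sends $x''_v=x'_v+x'_{v-d_2}$ to $v-d_3$.

From the three numbers it has received, it forms
$$x_{v+d_1}+x'_{v-d_2}+x''_{v+d_3}-x_v=\sum_{i=1}^3(x_{v+d_i}+x_{v-d_i}).$$

*Proof of Lemma 1:*

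*1) A path and its chords.* Let $\gamma(0),\dots,\gamma(3r)$ be the path that starts at $-rd_1$ and takes $r$ steps $d_1$, then $r$ steps $d_2$, then $r$ steps $d_3$. Thus $\gamma(r)=0$, $\gamma(2r)=rd_2$ and $|\gamma(i)|\le2r$. Define
$$\mathcal P=\{z:|z-rd_2|\le r\}=\{(a,b):0\le a,b\le2r,\ |a-b|\le r\},$$
and call $\sigma(a,b)=a+b$ the *height* of $(a,b)$. We use three properties.

- **(P1)** Height is additive, and it is positive on $\mathcal P\setminus\{0\}$.
- **(P2)** The sum of any subset of the $3r$ steps lies in $\mathcal P$.
- **(P3)** Every $z\in\mathcal P\setminus\{0\}$ equals $\gamma(q)-\gamma(p)$ for some $p<q$ with $p\le2r$ and $q\ge r$.

Property (P1) is immediate. Property (P2) holds because such a sum is $(j_1+j_2,j_2+j_3)$ with $0\le j_i\le r$.

For (P3), let $z=(a,b)$ and put $j_2=\min\{a,b,r\}$, $j_1=a-j_2$ and $j_3=b-j_2$. Then $z=\sum_i j_id_i$ with $0\le j_i\le r$, and $j_2=r$ whenever $j_1,j_3>0$. Take
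$$(p,q)=\begin{cases}(r-j_1,\ r+j_2)&\text{if }j_3=0,\\(2r-j_2,\ 2r+j_3)&\text{if }j_1=0<j_3,\\(r-j_1,\ 2r+j_3)&\text{otherwise.}\end{cases}$$
We denote this pair by $(p(z),q(z))$.

*2) Running sums.* Let $\mathcal U=\{u:|u|\le N-2r\}$. For $u\in\mathcal U$, the path $u+\gamma$ lies in $\mathcal K$. Given coefficients $g_u(z)$, to be chosen below, define recursively for $i=0,\dots,3r$
$$f_u(i)=x_u+\sum_{z:\ q(z)\le i}g_u(z)\,f_{u+z}\big(p(z)\big).\tag{3}$$
Here and below, $z$ ranges over the elements of $\mathcal P\setminus\{0\}$ with $u+z\in\mathcal U$.

We attach $f_u(i)$ to the cell $u+\gamma(i)$. By (P3),
$$(u+z)+\gamma(p(z))=u+\gamma(q(z)).$$
So the increment $f_u(i)-f_u(i-1)$ is a combination of values attached to the same cell as $f_u(i)$. Their indices are less than $i$ and at most $2r$.

*3) The protocol.* The following three stages run for all $u\in\mathcal U$ in parallel. Each takes $r$ rounds.

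- *Stage 1.* The number $x_u$ is relayed backwards from $u+\gamma(r)=u$ to $u+\gamma(0)$. Since $q(z)\ge r$, we have $f_u(i)=x_u$ for $i<r$. These values are now at their cells, and cell $u$ can compute $f_u(r)$.
- *Stage 2.* For $i=r+1,\dots,2r$ in turn, cell $u+\gamma(i-1)$ sends $f_u(i-1)$ to cell $u+\gamma(i)$. That cell adds the increment and obtains $f_u(i)$.
- *Stage 3.* For every $i>2r$, cell $u+\gamma(i)$ now knows the increment $f_u(i)-f_u(i-1)$. These increments are added up backwards along the path, from $u+\gamma(3r)$ to $u+\gamma(2r)$.

At the end, cell $u+rd_2$ knows $f_u(3r)$. Each step of each path has carried one number, in direction $-d_1$, $d_2$ or $-d_3$. A given link is a step of at most $r$ paths.

*4) The coefficients.* Substituting (3) into itself gives
$$f_u(3r)=x_u+\sum g_u(z_1)\,g_{u+z_1}(z_2)\cdots g_{u+z_1+\dots+z_{m-1}}(z_m)\ x_{u+z_1+\dots+z_m}.$$
The sum is over all $m\ge1$ and all sequences $z_1,\dots,z_m\in\mathcal P\setminus\{0\}$ for which $q(z_{j+1})\le p(z_j)$ and every $u+z_1+\dots+z_j$ lies in $\mathcal U$.

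The chords in such a sequence use disjoint sets of steps. By (P2) and (P1), their sum $z$ lies in $\mathcal P\setminus\{0\}$. If $m\ge2$, every $z_j$ has smaller height than $z$. Therefore
$$f_u(3r)=x_u+\sum_z\big(g_u(z)+e_u(z)\big)\,x_{u+z},$$
where $e_u(z)$ is an integer polynomial in the coefficients $g_{u'}(z')$ with $\sigma(z')<\sigma(z)$.

Write $v=u+rd_2$, so that $\beta_{v,u}\ne0$ by (A1). By induction on the height, simultaneously for all $u$, set
$$g_u(z)=\frac{\beta_{v,u+z}}{\beta_{v,u}}-e_u(z).$$
These coefficients are integer polynomials in the elements of $\Gamma$.

The set $u+\mathcal P$ consists of all cells within distance $r$ of $v$, and $x_w=0$ outside $\mathcal U$. Hence $\beta_{v,u}f_u(3r)=s_v$. Every $v\in\mathcal A$ has $v-rd_2\in\mathcal U$, which completes the proof. ∎

The reflection $v\mapsto-v$ preserves $\mathcal K$, $\mathcal A$ and (A1). It yields a mirrored protocol that computes the same sums over the opposite links. If the two protocols are used equally often, every directed link carries on average at most $r/2$ numbers per run.

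### C. A Chain of Layers

Fix an integer $L\ge1$ and $\epsilon>0$. Let $\mathcal W_j$ be the additive subgroup of $\mathbb R$ generated by the products of at most $j$ elements of $\Gamma$, including the empty product. It is finitely generated and torsion-free, so it has an integer basis, which we fix. Its rank $\rho_j$ is nondecreasing in $j$ and satisfies $1\le\rho_j\le(j+1)^{|\Gamma|}$.

Choose $B\ge1$ such that the coefficients of all linear forms sent in the two protocols lie in $\mathcal W_B$. There is a $D$ with
$$\rho_{D+L+B}\le(1+\epsilon)\rho_D,$$
since otherwise $\rho_j$ would grow exponentially. Put $\rho=\rho_D$.

For an integer $Q\ge2$, let $\mathcal C_l$ consist of the elements of $\mathcal W_{D+l}$ whose coordinates lie in $\{0,\dots,Q-1\}$. Let $[\,\cdot\,]_l:\mathcal W_{D+l}\to\mathcal C_l$ reduce each coordinate modulo $Q$.

The *layered channel* has inputs $x_v^{(l)}\in\mathcal C_l$ for $l=1,\dots,L$ and outputs
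$$y_v^{(l)}=x_v^{(l)}+s_v^{(l-1)},\qquad s_v^{(l-1)}=\sum_w\beta_{v,w}x_w^{(l-1)},\qquad l=1,\dots,L+1,\tag{4}$$
where $x_v^{(0)}=x_v^{(L+1)}=0$. In the index $l$, this is a soft-handoff chain whose last position is silent.

We have $y_v^{(l)}\in\mathcal W_{D+l}$. When either protocol is run on a layer, the numbers sent lie in $\mathcal W_{D+L+B}$. The coordinates of all these quantities are fixed integer linear functions of the input coordinates. They are thus at most $cQ$ in absolute value, for an integer $c\ge1$ that does not depend on $Q$.

Define
$$\Delta=(4cQ+1)^{(L+1)(1+\epsilon)\rho}.$$
The number of values that a conferenced number can take is then at most
$$(2cQ+1)^{(1+\epsilon)\rho}<\Delta^{1/(L+1)}.\tag{5}$$

**Lemma 2.** For all large $P$, one use of the channel (1) can simulate $J=J(P)$ uses of the layered channel (4), with $|X_v|\le\sqrt P$. Here
$$J\log\Delta\le\tfrac12\log P\qquad\text{and}\qquad\lim_{P\to\infty}\frac{J\log\Delta}{\frac12\log P}=1.$$
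For all inputs, the probability that some receiver obtains a wrong output is at most $\eta(P)$, where $\eta(P)\to0$.

*Proof:* See the Appendix. ∎

### D. Tx- and Rx-Conferencing Along the Chain

Let $\nu_{\rm Tx},\nu_{\rm Rx}\ge0$ be integers, and put $L=\nu_{\rm Tx}+\nu_{\rm Rx}+1$. In each use of (4), every $v\in\mathcal A$ conveys data symbols $m_v^{(l)}\in\mathcal C_l$ for $l=1,\dots,L$. We split the layers into two groups, which play the roles of the first two groups of users in [8].

- *Group 1 (cancellation at the receivers), $1\le l\le\nu_{\rm Rx}+1$.* Tx $v$ sends $x_v^{(l)}=m_v^{(l)}$. Layer 1 is free of interference, and Rx $v$ takes $[y_v^{(1)}]_1$. Once the receivers have decoded a layer $l\le\nu_{\rm Rx}$, they run Lemma 1 on it. Rx $v$ learns $s_v^{(l)}$ and decodes the next layer as $[y_v^{(l+1)}-s_v^{(l)}]_{l+1}$.

- *Group 2 (precancellation at the transmitters), $\nu_{\rm Rx}+2\le l\le L$.* In increasing order of $l$, the transmitters run Lemma 1 on their transmit symbols $x^{(l-1)}$ and set
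$$x_v^{(l)}=\big[m_v^{(l)}-s_v^{(l-1)}\big]_l .$$
By (4), Rx $v$ obtains $[y_v^{(l)}]_l=m_v^{(l)}$ without conferencing.

The transmitters need $\nu_{\rm Tx}$ runs of the protocol, all before transmission. The receivers need $\nu_{\rm Rx}$ runs, all after it. The inputs of every run lie in the sets $\mathcal C_l$ even after a detection error, so (5) always applies.

### E. Analysis

*1) Rounds and prelogs.* The $nJ$ uses of (4) in a block are processed in parallel. The scheme therefore needs $3r\nu_{\rm Tx}$ and $3r\nu_{\rm Rx}$ rounds.

We use the mirrored protocol on half of the block. A directed Tx-link then carries at most $nJ\nu_{\rm Tx}r/2$ numbers, and similarly for the Rx-links. By (5) and Lemma 2, the prelogs
$$\frac r2\cdot\frac{\nu_{\rm Tx}}{L+1}\qquad\text{and}\qquad\frac r2\cdot\frac{\nu_{\rm Rx}}{L+1}\tag{6}$$
suffice. The strict inequality in (5) absorbs rounding for large $n$.

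*2) Rates.* Draw independent outer codebooks with independent uniform data symbols. Each user in $\mathcal A$ then sees a memoryless channel with at least $Q^{JL\rho}$ equally likely inputs and symbol error probability at most $\eta(P)$. By Fano's inequality and the channel coding theorem, all these users simultaneously achieve any rate below
$$(1-\eta(P))\,JL\rho\log Q-1.$$
After division by $\frac12\log P$, this tends to
$$\frac{L}{L+1}\cdot\frac{\log Q}{(1+\epsilon)\log(4cQ+1)}.$$
Letting $Q\to\infty$ and then $\epsilon\to0$, each user in $\mathcal A$ approaches MG $L/(L+1)$.

*3) Time-sharing.* Put
$$a_{\rm Tx}=\frac{2\mu_{\rm Tx}}r,\qquad a_{\rm Rx}=\frac{2\mu_{\rm Rx}}r,\qquad \tau=\frac{1-a_{\rm Tx}-a_{\rm Rx}}2.$$
Condition (2) implies that $\tau>0$ and that $(a_{\rm Tx},a_{\rm Rx})/\tau$ lies in $[0,k_{\rm Tx}]\times[0,k_{\rm Rx}]$. This point is therefore the mean of a distribution $\pi$ on the integer pairs $(\nu_{\rm Tx},\nu_{\rm Rx})$ of that rectangle.

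Use the scheme with parameters $(\nu_{\rm Tx},\nu_{\rm Rx})$ on a fraction
$$\tau\,\pi(\nu_{\rm Tx},\nu_{\rm Rx})\,(\nu_{\rm Tx}+\nu_{\rm Rx}+2)$$
of the block. These fractions sum to $a_{\rm Tx}+a_{\rm Rx}+2\tau=1$. The conferences of the different parts run in parallel, so the limits on the rounds are met.

By (6), the prelogs used are $ra_{\rm Tx}/2=\mu_{\rm Tx}$ and $ra_{\rm Rx}/2=\mu_{\rm Rx}$. Each user in $\mathcal A$ approaches the MG
$$a_{\rm Tx}+a_{\rm Rx}+\tau=\frac12+\frac{\mu_{\rm Tx}+\mu_{\rm Rx}}r.$$
Letting $N\to\infty$ proves Theorem 2. ∎

## V. Proof of Theorem 1

Write (1) as $Y=GX+Z$. Let $G_{\mathcal S\mathcal T}$ be the submatrix from the transmitters in $\mathcal T$ to the receivers in $\mathcal S$.

**Lemma 3.** Partition $\mathcal K$ into $\mathcal S$ and $\mathcal T$, and let $E$ be the number of adjacent pairs with one cell in each. Then
$$\limsup_{P\to\infty}\frac{\mathsf C_\Sigma}{\frac12\log P}\le K-\operatorname{rank}G_{\mathcal S\mathcal T}+E(\mu_{\rm Tx}+\mu_{\rm Rx}).$$

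*Proof:* Let $M$ collect all messages. Let $U$ and $V$ collect the Tx- and Rx-conferencing messages sent from $\mathcal T$ to $\mathcal S$. By simulating the conferences inside $\mathcal S$ round by round, we see that:

- $X^n_{\mathcal S}$ is a function of $(M_{\mathcal S},U)$;
- the estimates of $M_{\mathcal S}$ are functions of $(Y^n_{\mathcal S},V)$.

All estimates are functions of $Y^n_{\mathcal K}$. If the error probability is at most $\delta$, two applications of Fano's inequality give
$$\begin{aligned}H(M)&\le I(M;Y^n_{\mathcal S})+H(U,V)+H(M_{\mathcal S}|Y^n_{\mathcal S},V)+H(M|Y^n_{\mathcal S},X^n_{\mathcal S})\\&\le I(M;Y^n_{\mathcal S})+H(U,V)+I(M;Y^n_{\mathcal T}|Y^n_{\mathcal S},X^n_{\mathcal S})+2+2\delta H(M).\end{aligned}\tag{7}$$
The first term is at most $n(|\mathcal S|\frac12\log P+O(1))$, where $O(1)$ is bounded as $P\to\infty$, uniformly over codes. The second is at most $nE(\mu_{\rm Tx}+\mu_{\rm Rx})\frac12\log(1+P)$.

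For the third term, let $F$ be the pseudo-inverse of $G_{\mathcal S\mathcal T}$, and let $\Pi=I-FG_{\mathcal S\mathcal T}$. At each time,
$$Y_{\mathcal T}-G_{\mathcal T\mathcal S}X_{\mathcal S}-G_{\mathcal T\mathcal T}F\,(Y_{\mathcal S}-G_{\mathcal S\mathcal S}X_{\mathcal S})=G_{\mathcal T\mathcal T}\Pi X_{\mathcal T}+Z_{\mathcal T}-G_{\mathcal T\mathcal T}FZ_{\mathcal S}.$$
Call this vector $\tilde Y$. The third term is at most $h(\tilde Y^n)-h(Z^n_{\mathcal T})$.

The noise part of $\tilde Y$ has a fixed covariance and is independent of the inputs. The signal part has average power $O(P)$ and lies in a fixed subspace of dimension at most $\operatorname{rank}\Pi=|\mathcal T|-\operatorname{rank}G_{\mathcal S\mathcal T}$. The Gaussian maximum-entropy bound and the concavity of $\log\det$ therefore bound the third term by
$$n\Big(\big(|\mathcal T|-\operatorname{rank}G_{\mathcal S\mathcal T}\big)\tfrac12\log P+O(1)\Big).$$
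Insert the three bounds in (7), divide by $n$, and let $n\to\infty$ and $\delta\to0$. ∎

Taking $\mathcal T=\emptyset$ gives $\mathsf S_\infty\le1$.

For the other bound, cut the lattice into stripes of $2r$ rows parallel to $d_1$. Let $\mathcal S$ consist of the cells $(a,b)\in\mathcal K$ with $\lfloor b/(2r)\rfloor$ even.

*Counting links.* Every adjacent pair across the cut joins a cell in the top row of a stripe to one of its two neighbours in directions $d_2$ and $d_3$. There are $K/(2r)+O(N)$ top-row cells. Hence $E\le K/r+O(N)$.

*Bounding the rank.* Call $(a,b)$ *upper* if $b\bmod2r\ge r$, and *lower* otherwise. Pair each upper cell $v$ with the lower cell $v+rd_2$ of the next stripe. This is a perfect matching of the lattice, and $K/2-O(N)$ of its pairs lie inside $\mathcal K$. Each of these has one cell in $\mathcal S$ and one in $\mathcal T$.

Consider the square submatrix of $G_{\mathcal S\mathcal T}$ indexed by these pairs. Outside its own stripe, an upper cell hears only lower cells, and a lower cell hears only upper cells. The submatrix thus has two diagonal blocks, one for the upper receivers and one for the lower.

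In the first block, the entry indexed by $(v,v')$ is $\alpha\beta_{v,v'+rd_2}$. It vanishes unless $v-v'\in\mathcal P$. By (P1), the block is triangular when the cells are ordered by height. By (A1), its diagonal is nonzero. The same holds for the second block, whose entries vanish unless $v'-v\in\mathcal P$. Hence $\operatorname{rank}G_{\mathcal S\mathcal T}\ge K/2-O(N)$.

Lemma 3 now bounds the sum MG by
$$\frac K2+\frac Kr(\mu_{\rm Tx}+\mu_{\rm Rx})+O(N).$$
Dividing by $K$ and letting $N\to\infty$ proves Theorem 1. ∎

## VI. Proof of Corollary 2

The symmetries of the lattice permute the three directions arbitrarily and preserve (A1) and (A2). We may thus assume $\omega_1\ge\omega_3\ge\omega_2$, so that $\omega=(\omega_2+\omega_3)/2$.

*Converse.* The two links that each top-row cell contributes to the cut in Section V have total weight $2\omega$. The same proof applies with $\omega\boldsymbol\mu$ in place of $\boldsymbol\mu$.

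*Achievability.* If $\omega=0$, no conferencing is needed. Otherwise we also use the following row–column protocol.

1. Every $x_w$ is relayed $r$ hops in both directions $\pm d_1$. For $|b|\le r$, cell $v+bd_3$ then knows the contribution of its row to $s_v$.
2. These contributions are added up along $\pm d_3$ on their way to $v$.

This puts at most $r$ numbers on each directed link parallel to $d_1$ or $d_3$, and none on the others. Its coefficients lie in $\mathcal W_1$, so (5) applies.

Use Lemma 1 and its mirror image for a fraction $\omega_2/\omega$ of the runs, and the row–column protocol for the rest. The average load per run is at most $\frac r2\cdot\frac{\omega_2}\omega$ on links parallel to $d_2$. On the other links it is at most
$$\frac r2\cdot\frac{\omega_2}\omega+r\Big(1-\frac{\omega_2}\omega\Big)=\frac r2\cdot\frac{\omega_3}\omega.$$
So every scheme of Section IV designed for prelogs $\omega\boldsymbol\mu$ fits on the given links. The argument for Theorem 3 completes the proof. ∎

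## VII. Summary and Conclusion

In the hexagonal network with $r$ interfering tiers, the per-user MG grows from $1/2$ with slope $1/r$ in the total conferencing prelog, until it reaches one. Tx- and Rx-conferencing are equally valuable, and their gains add.

The cancellation chains developed for linear networks remain optimal in the plane after two changes. They run along signal layers, and the links carry combinations of symbols that serve many cells at once.

We have not determined the fewest rounds that attain the optimum. As with other alignment results, our scheme needs exact knowledge of the gains and very high power, and the tradeoff at moderate power remains open.

## Appendix: Proof of Lemma 2

Represent an input of (4) by $\xi_v=\sum_{l=1}^L\alpha^lx_v^{(l)}$. Then
$$\xi_v+\alpha\sum_w\beta_{v,w}\xi_w=\sum_{l=1}^{L+1}\alpha^ly_v^{(l)}=:\zeta_v.$$
The $y_v^{(l)}$ lie in the field generated by the $\beta_{v,w}$. By (A2), the number $\zeta_v$ determines all of them.

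Let $\mathcal Y$ be the set of all sums $\sum_{l=1}^{L+1}\alpha^ly^{(l)}$ in which each $y^{(l)}\in\mathcal W_{D+l}$ has coordinates of absolute value at most $cQ$. Let $\mathcal D=\mathcal Y-\mathcal Y$, so that $|\mathcal D|\le\Delta$. Let $\delta_0>0$ be the smallest absolute value of a nonzero element of $\mathcal D$. None of these objects depends on $P$.

Draw $\theta_1,\dots,\theta_J$ independently and uniformly from $[0,1]$. Fix a nonzero vector $(\delta_1,\dots,\delta_J)\in\mathcal D^J$. Conditioning on all the $\theta_j$ except one with $\delta_j\ne0$ gives
$$\mathbb P\Big[\Big|\sum_j\theta_j\delta_j\Big|<\frac{\delta_0}{4\Delta^J}\Big]\le\frac1{2\Delta^J}.$$
By the union bound, some choice of the $\theta_j$ avoids all these events. Fix such a choice.

To simulate $J$ uses of (4), with inputs represented by $\xi_{v,1},\dots,\xi_{v,J}$, Tx $v$ sends
$$X_v=J\Delta^J\sum_j\theta_j\xi_{v,j}.$$
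Rx $v$ observes
$$Y_v=J\Delta^J\sum_j\theta_j\zeta_{v,j}+Z_v.$$
Distinct vectors in $\mathcal Y^J$ give noiseless outputs at least $J\delta_0/4$ apart. Nearest-point detection therefore fails at some receiver with probability at most $2Ke^{-J^2\delta_0^2/128}$.

Finally, $|X_v|\le c'J^2\Delta^J$ for a constant $c'\ge1$ that does not depend on $J$. Let $J$ be the largest integer with $c'J^2\Delta^J\le\sqrt P$. Then $J\to\infty$ as $P\to\infty$, so the error probability vanishes. Moreover $J\log\Delta\le\frac12\log P$, and the ratio of the two sides tends to one. ∎
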